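\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\norm}[1]{\lVert#1\rVert_{1/2}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Sharp Bound on the Spiraling of Loewner Slits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A driving term with H\"older-$\frac12$ norm $\sigma<4$ generates a slit,
which may wind infinitely often around its own points. L.~Schoug,
A.~Shekhar and F.~Viklund have estimated this winding in terms of $\sigma$
\cite{SSV}. We show, for every $\sigma<4$, that the maximal rate of spiraling
is exactly $\sigma/\sqrt{16-\sigma^2}$. We also find the maximal rate at which
the conformal maps can twist.
\end{abstract}

\subsection*{Introduction}

A planar map of bounded distortion can send a line segment onto an infinite
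spiral, but the distortion limits how tightly the spiral is wound. The search
for the exact limit goes back to F.~John's work on rotation and strain
\cite{J}. Sharp answers for bilipschitz and quasiconformal maps were given by
V.~Gutlyanski\u{\i} and O.~Martio \cite{GM} and by K.~Astala, T.~Iwaniec,
I.~Prause and E.~Saksman \cite{AIPS}. For instance, the image of a ray under a
$K$-quasiconformal map turns asymptotically by at most $\frac12(K-\frac1K)$
radians per unit of logarithmic distance.

The Loewner equation provides a different measure of the distortion of a
curve, namely the H\"older-$\frac12$ norm of its driving term. The purpose of
this paper is to solve the rotation problem for this measure.

The next section recalls the Loewner equation, and the one after it discusses
earlier work and states our theorems. In the fourth section we reduce them to
Theorem \ref{flow}, an integral estimate for the reverse flow, and show that
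they are sharp. The fifth section treats solutions which stay on one side of
the driving term, as well as small norms. The sixth and seventh deal with
solutions which cross over, and the last assembles the proof of Theorem
\ref{flow}.

\subsection*{The Loewner equation and its reverse flow}

Let $\lambda:[0,\infty)\to\mathbb R$ be continuous, and let $g_t$ solve
$$\frac{\partial}{\partial t}g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z.$$
Each $g_t$ maps a subdomain of the upper halfplane $\HH$ conformally onto
$\HH$. We write $f_t=g_t^{-1}$ and use the branch of $\log f_t'$ that vanishes
at infinity. The smallest $\sigma$ with
$|\lambda(b)-\lambda(a)|\le\sigma|b-a|^{1/2}$ for all $a,b$ is denoted by
$\norm\lambda$.

Given a continuous real function $\xi$, a \emph{solution of the reverse flow}
is a path $Z=X+iY$ in $\HH$ with
\begin{equation}\label{rev}
dZ=d\xi-\frac{2}{Z}\,dt,
\end{equation}
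understood in integrated form. We will always write
$$\theta=\arg Z\in(0,\pi),\qquad w=\cot\theta=\frac XY,\qquad u=\log Y .$$
Then
\begin{equation}\label{real}
du=\frac{2\,dt}{|Z|^2},\qquad dX=d\xi-X\,du,\qquad d(Y^2)=4\sin^2\theta\,dt .
\end{equation}
If $\xi(t)=-\lambda(b-t)$, then $Z(t)=g_{b-t}(f_b(z))-\lambda(b-t)$ solves
\eqref{rev}. Let $0\le a\le b$ and $F=g_a\circ f_b$. Differentiating
\eqref{rev} with respect to $z$ gives
\begin{equation}\label{J}
\log\frac{(\im z)\,F'(z)}{\im F(z)}
=\int_0^{b-a}(e^{-2i\theta}-1)\,du
=-\int_0^{b-a}(2\sin^2\theta+i\sin2\theta)\,du .
\end{equation}
Here and below, the limits of an integral in $du$ refer to the time $t$.

\subsection*{Earlier work and results}

The following theorem was proved by D.~Marshall and S.~Rohde \cite{MR} for
small norms, and by J.~Lind \cite{L} with the optimal constant.

\begin{thm}\label{slit}
If $\norm\lambda<4$, then $\gamma(t)=\lim_{y\downarrow0}f_t(\lambda(t)+iy)$
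is a simple curve in $\HH\cup\{\lambda(0)\}$, and
$f_t(\HH)=\HH\setminus\gamma[0,t]$.
\end{thm}

For $0<\sigma<4$ we set
$$\rho=\frac{\sigma}{\sqrt{16-\sigma^2}},$$
and we let $C$ and $O(1)$ denote constants and bounds depending only on
$\sigma$. The driving term $\sigma\sqrt{1-t}$ generates a curve ending in a
logarithmic spiral \cite{KNK,LMR}, and this spiral turns by $\rho$ radians per
unit of logarithmic distance.

The known upper bounds come from a cone estimate of S.~Rohde, H.~Tran and
M.~Zinsmeister \cite{RTZ}: there is $K=K(\sigma)$ such that, if
$\norm\xi\le\sigma<4$ and $Z$ solves \eqref{rev}, then
\begin{equation}\label{cone}
X(a)=0\quad\text{implies}\quad |w(t)|\le K\ \text{ for all } t\ge a .
\end{equation}
Schoug, Shekhar and Viklund \cite{SSV} made $K$ explicit and used it, together
with \eqref{J}, to estimate winding rates. They obtain
$K=\pi\sigma/\sqrt{64-\pi^2\sigma^2}$ for $\sigma<8/\pi$. In the full range
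$\sigma<4$ their constant exceeds $\rho\,e^{\sigma/(4-\sigma)}$. The cone
estimate yields the next two theorems with $K$ in place of $\rho$. It cannot
yield the constant $\rho$, since by \cite{SSV} the best $K$ is asymptotic to
$\frac\pi2\rho$ as $\sigma\to0$.

\begin{thm}\label{curve}
Let $\norm\lambda\le\sigma<4$ and $t\ge0$. If $t_1,t_2$ both lie in $[0,t)$ or
both lie in $(t,\infty)$, then
$$\bigl|\arg(\gamma(t_1)-\gamma(t))-\arg(\gamma(t_2)-\gamma(t))\bigr|
\le\rho\left|\log\frac{|\gamma(t_1)-\gamma(t)|}{|\gamma(t_2)-\gamma(t)|}\right|+C,$$
where the argument is continued along the curve. For every $\sigma$ the
constant $\rho$ is best possible.
\end{thm}

In particular, a slit that spirals at rate $r$ around one of its points has
$\norm\lambda\ge4r/\sqrt{1+r^2}$. The same bound holds for the conformal maps,
throughout the halfplane.

\begin{thm}\label{map}
If $\norm\lambda\le\sigma<4$, then for all $t\ge0$ and $z\in\HH$,
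$$|\arg f_t'(z)|\le\rho\,\log\frac{\im f_t(z)}{(\im z)\,|f_t'(z)|}+C .$$
For every $\sigma$ the constant $\rho$ is best possible.
\end{thm}

The winding rate considered in \cite{SSV} is the growth of
$|\arg f_t'(\lambda(t)+iy)|$ as $y\to0$. Its maximal value is as follows.

\begin{cor}\label{wind}
If $\norm\lambda\le\sigma<4$, then for all $t\ge0$ and $z\in\HH$,
$$|\arg f_t'(z)|\le\omega\,\log\frac{\im f_t(z)}{\im z}+C,\qquad
\omega=\begin{cases}\frac18\sigma\sqrt{16-\sigma^2},&\sigma\le2\sqrt2,\\
1,&\sigma\ge2\sqrt2.\end{cases}$$
The constant $\omega$ is best possible, even for $z=\lambda(t)+iy$.
\end{cor}

All three statements follow from a single estimate. For the rest of the paper
let
$$\alpha=\arccos\frac\sigma4,\qquad k=\cos\alpha,\qquad s=\sin\alpha,$$
so that $\rho=k/s$, and define
\begin{equation}\label{D}
D(w)=\frac{4k(k-sw)}{1+w^2}=4k\sin\theta\sin(\theta-\alpha)
=2k^2-2\cos^2\theta+2\sin^2(\theta-\alpha).
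\end{equation}
Note that $D(w)<0$ exactly when $w>\rho$.

\begin{thm}\label{flow}
If $\norm\xi\le\sigma<4$, then every solution of \eqref{rev} on an interval
$[a,b]$ satisfies $\int_a^bD(w)\,du\ge-C$.
\end{thm}

Rohde and Viklund have conjectured that the same spiral also has the worst
H\"older exponent, $1-\sigma^2/16$ (see \cite{SSV}). That conjecture concerns
the integral in Theorem \ref{flow} with the last term of \eqref{D} removed,
and we do not prove it here.

\subsection*{From the flow to the curve}

In this section we assume Theorem \ref{flow} and deduce the other results.
Since $D=2ks(2\rho\sin^2\theta-\sin2\theta)$, formula \eqref{J} with $a=0$
gives the bound of Theorem \ref{map} for $-\arg f_t'$. Replacing $(\xi,Z)$ by
$(-\xi,-\bar Z)$ gives the other sign. When $\sigma\le2\sqrt2$ we have
$\cos2\alpha\le0$, and the bound of Corollary \ref{wind} follows in the same
way from the identity
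$$\sin2\theta=\sin2\alpha+\frac{\cos2\alpha}{2ks}\,D-2\rho\sin^2(\theta-\alpha).$$
For larger $\sigma$ it follows from $|\sin2\theta|\le1$.

To pass to the curve, set
$$\ell_t(z)=\log\bigl((\im z)f_t'(z)\bigr),\qquad \mu_t(y)=\ell_t(\lambda(t)+iy).$$
By the Koebe distortion theorem \cite{P}, $\ell_t$ is Lipschitz in the
hyperbolic metric, with an absolute constant. By \eqref{real} and
\eqref{cone}, a solution of \eqref{rev} with $Z(0)=iy$ satisfies
\begin{equation}\label{size}
|X|\le KY,\qquad y^2+\frac{4t}{1+K^2}\le Y^2\le y^2+4t .
\end{equation}

\begin{lem}\label{scales}
Let $0<y_1\le y_2$ and $\Delta=\mu_t(y_1)-\mu_t(y_2)$. With
$\kappa=\min(1,\frac2{1+K^2})$,
$$\re\Delta\le-\kappa\log\frac{y_2}{y_1}+C
\qquad\text{and}\qquad|\im\Delta|\le\rho\,|\re\Delta|+C.$$
\end{lem}

\begin{proof}
Let $a=\max(t-y_2^2,0)$ and $z_j=g_a(f_t(\lambda(t)+iy_j))$. Then
$\mu_t(y_j)=J_j+\ell_a(z_j)$, where $J_j$ is the corresponding integral
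\eqref{J}. By \eqref{size} we have $J_2=O(1)$ and
$R:=\log(\sqrt5\,y_2/\im z_1)\ge0$. If $a>0$, then \eqref{size} also bounds
$R$ and the hyperbolic distance from $z_1$ to $z_2$. If $a=0$, then
$\ell_a(z)=\log\im z$. In both cases
$$\Delta=J_1-R+O(1).$$
Now $\re J_1\le-\kappa\log(\im z_1/y_1)$ by \eqref{cone}, and
$|\im J_1|\le-\rho\re J_1+C$ by Theorem \ref{flow}. Both claims follow.
\end{proof}

\begin{lem}\label{chord}
There is a continuous branch of $\log(\gamma(b)-\gamma(a))$ on $\{0\le a<b\}$
such that, with $y=\sqrt{b-a}$,
$$\log(\gamma(b)-\gamma(a))=\mu_a(y)+O(1)=\mu_b(y)+O(1).$$
\end{lem}

\begin{proof}
Let $F=g_a\circ f_b$ and $z=g_a(\gamma(b))=F(\lambda(b)+i0)$. By \eqref{size},
the points $z$, $F(\lambda(b)+iy)$ and $\lambda(a)+iy$ are within bounded
hyperbolic distance of one another. Together with \eqref{J}, this shows that
$\mu_a(y)$ and $\mu_b(y)$ both equal $\ell_a(z)+O(1)$.

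Let $\zeta=\lambda(a)+i\epsilon y$, with $\epsilon$ so small that
$\im\zeta\le\frac12\im z$. Integrating the first bound of Lemma \ref{scales},
and using Koebe's theorem, we get
$$|f_a(\zeta)-\gamma(a)|\le C\epsilon^\kappa y|f_a'(z)|,\qquad
|f_a(z)-f_a(\zeta)|\ge C^{-1}y|f_a'(z)|,$$
with $C$ independent of $\epsilon$. We may therefore fix
$\epsilon=\epsilon(\sigma)$ so that the first factor on the right of
$$\frac{\gamma(b)-\gamma(a)}{(\im z)f_a'(z)}
=\frac{f_a(z)-\gamma(a)}{f_a(z)-f_a(\zeta)}\cdot
\frac{f_a(z)-f_a(\zeta)}{(z-\zeta)f_a'(z)}\cdot\frac{z-\zeta}{\im z}$$
is within $\frac12$ of $1$. For the second factor, take the logarithm that
vanishes when $\zeta=z$. It is bounded, because $z$ and $\zeta$ are at bounded
hyperbolic distance and the normalized univalent functions form a compact
family. The third factor lies in a fixed compact subset of $\HH$. So each
factor has a bounded logarithm which is continuous in $(a,b)$.
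\end{proof}

By Lemma \ref{chord}, $\log(\pm(\gamma(t_j)-\gamma(t)))$ equals
$\mu_t(\sqrt{|t_j-t|})+O(1)$, and so Lemma \ref{scales} gives the bound of
Theorem \ref{curve}.

For sharpness, take $\lambda(t)=\sigma-\sigma\sqrt{1-t}$ for $t\le1$, extended
as a constant, and let $b=1$. Then $Z(t)=2e^{i\alpha}\sqrt t$ solves
\eqref{rev} for $0<t\le1$. Applying \eqref{J} to this solution on $[y^2,1]$,
and using Lemma \ref{chord}, we find
$$\mu_1(y)=\mu_{1-y^2}(y)+O(1)=(1-e^{-2i\alpha})\log y+O(1),\qquad 0<y\le1 .$$
Since $1-e^{-2i\alpha}=2s^2(1+i\rho)$, the constant $\rho$ cannot be lowered
in Theorem \ref{curve} or Theorem \ref{map}. The imaginary part is
$\sin2\alpha$, so $\omega$ cannot be lowered for $\sigma\le2\sqrt2$. For
larger $\sigma$, use the example of norm $2\sqrt2$.

\subsection*{When the solution stays on one side}

From now on $\norm\xi\le\sigma=4k$ and $Z$ solves \eqref{rev}. A dot denotes
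$d/du$. We compare $\xi$ with square-root barriers, a technique used for real
solutions in \cite{L} and for complex ones in \cite{RTZ,SSV}. If $U\ge\xi$ is
continuous and of bounded variation, set
$$\hat X=X+U-\xi,\qquad\text{so that}\qquad \hat X\ge X,\quad d\hat X=dU-X\,du .$$
Unlike $X$, the function $\hat X$ has bounded variation. We will look for
functions of $\hat X$, $Y$ and $t$ which grow no faster than $\int D\,du$.

\begin{lem}\label{quad}
Let $T=t+\mathrm{const}>0$ and $U=\sigma\sqrt T+n\ge\xi$, where $n$ is
continuous and nonincreasing. Suppose that $\hat X\ge0$, and set
$(x,p,y)=(\hat X,X,Y)/\sqrt T$. Then $\Psi=\frac14(x^2+y^2)-2s^2\log y$
satisfies $\Psi\ge-1$ and
$$d\Psi\le\bigl(2k^2-2\cos^2\theta-\tfrac12p(x-p)\bigr)\,du .$$
\end{lem}

\begin{proof}
We have $\Psi\ge s^2-2s^2\log2s\ge-1$. Since $x\ge0$, the contribution of $dn$
to $d\Psi$ is nonpositive, and we may ignore it. Let $m=\frac14(p^2+y^2)$.
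Then $\dot x=(4k-x)m-p$ and $\dot y=(1-m)y$, while $\sin^2\theta=y^2/4m$.
Substituting gives
\[
\dot\Psi+2\cos^2\theta-2k^2
=-\frac{p(x-p)}2-\frac{m(x-2k)^2}2-\frac{y^2(m-1)^2}{2m}.\qedhere
\]
\end{proof}

\begin{lem}\label{oneside}
If $X$ does not change sign on $[a,b]$, then $\int_a^bD\,du\ge-C$.
\end{lem}

\begin{proof}
If $X\le0$ then $D\ge0$, so assume $X\ge0$. For $a\le a'\le b'\le b$, apply
Lemma \ref{quad} on $[a',b']$ with $T=t-a'+|Z(a')|^2$ and $n=\xi(a')$. At time
$a'$ we have $x\le5$ and $y=\sin\theta$, so
\begin{equation}\label{pos}
\int_{a'}^{b'}2(\cos^2\theta-k^2)\,du\le8-2s^2\log\sin\theta(a').
\end{equation}
Let $c$ be the first time at which $\theta\ge\alpha/2$, with $c=b$ if there is
none. By \eqref{D} and \eqref{pos}, $\int_c^bD\,du\ge-C$. On $[a,c)$ the
integrand in \eqref{pos} is at least $\delta=2(\cos^2\frac\alpha2-k^2)>0$, and
hence
$$\sin\theta(t)\le\exp\frac{8-\delta\,(u(c)-u(t))}{2s^2},\qquad a\le t<c .$$
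Since $D\ge-4\sin\theta$, we also get $\int_a^cD\,du\ge-C$.
\end{proof}

For small norms, the same function handles changes of sign.

\begin{lem}\label{small}
If $\sigma\le\frac85$ and $X(a)=0$, then $\int_a^bD\,du\ge-C$.
\end{lem}

\begin{proof}
Take $T=t-a+\frac14Y(a)^2$ and $n(t)=\min_{[a,t]}\xi$. The function $A=\xi-X$
satisfies $\dot A=\xi-A$ and $A(a)=\xi(a)$, so $A(t)$ lies between the minimum
and the maximum of $\xi$ on $[a,t]$. It follows that $\hat X=U-A\ge0$ and
$|p|\le\sigma$. Also $0\le x-p\le4k$. From $\dot y=(1-m)y$ and $y(a)=2$ we get
$\frac65\le y\le2$. Since $s>0.9$, this gives
$p^2+y^2\le2.56+y^2\le4sy$. Thus, when $p<0$,
$$2\sin^2(\theta-\alpha)=\frac{2(ky+s|p|)^2}{p^2+y^2}
\ge\frac{8ksy|p|}{4sy}\ge-\frac{p(x-p)}2 .$$
The outer inequality is trivial when $p\ge0$. So $d\Psi\le D\,du$ by Lemma
\ref{quad}, while $\Psi(a)\le5$ and $\Psi(b)\ge-1$.
\end{proof}

\subsection*{Shallow crossings}

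In this section and the next we assume $\sigma\ge\frac85$, that is,
$k\ge\frac25$. We will cut the solution each time that $w$ drops to the level
$-d$, where
$$d=\tfrac34\quad\text{if } s\ge\tfrac19,\qquad d=\tfrac23\quad\text{if } s<\tfrac19 .$$
Here we bound from below the integral of $D$ over a stretch on which
$w\ge-d$. In the next section we show that the drop itself makes up for any
deficit.

Define
$$\beta(v)=\min\Bigl\{\frac{2(k-sv)}{1+v^2},\ \frac65-\frac{2v}{1+v^2}\Bigr\}
\quad\text{for }\tfrac54\le v\le\rho,$$
and $\beta(v)=0$ for all other $v$. Then $\beta\ge0$ and $\beta(\rho)=0$. If
$\beta$ is not identically zero, then $k^2\ge\frac{25}{41}$.

The next two lemmas are elementary inequalities. In both, $w=\cot\theta$ and
$\hat w=\cot\hat\theta$ are numbers with $-d\le w\le\hat w$ and $\hat w\ge0$,
and $\beta$ stands for $\beta(\hat w)$.

\begin{lem}\label{Q1}
Let $G=\sin2\hat\theta+\beta$ and
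$$Q_1=D(w)-2k^2-\tfrac12G^2(1+w^2)+G(w+\hat w).$$
Then $Q_1\ge0$. If $w>\rho$, then $Q_1\ge2\sin^2(\alpha-\theta)$.
\end{lem}

\begin{proof}
First let $w\ge0$, so that $\hat\theta\le\theta\le\frac\pi2$. With
$\psi=G/(2\sin\theta)$, \eqref{D} gives
\begin{equation}\label{Qform}
Q_1=2\sin^2(\theta-\alpha)-2(\psi-\cos\theta)^2+G(\hat w-w).
\end{equation}
Let $\psi_0=\sin2\hat\theta/(2\sin\theta)\le\psi$. Both $\psi_0$ and
$\cos\theta$ lie in $[0,\cos\hat\theta]$, so
$$(\hat w-w)\sin2\hat\theta-2(\psi_0-\cos\theta)^2
=2\bigl(\cos^2\hat\theta-\psi_0^2+\psi_0\cos\theta-\cos^2\theta\bigr)\ge0 .$$
Hence $Q_1\ge2\sin^2(\theta-\alpha)$ if $\beta=0$, which covers $w>\rho$, and
also if $\psi\le\cos\theta$.

Suppose that $\beta>0$ and $\psi>\cos\theta$. The set of $v$ satisfying
$$G(1+v^2)\le2v+2(k-sv)$$
is an interval. It contains $\hat w$ by the definition of $\beta$, and it
contains $0$ because $G\le\frac65\le2k$. So it contains $w$. This says that
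$\psi-\cos\theta\le\sin(\theta-\alpha)$, and $Q_1\ge0$ by \eqref{Qform}.

Now let $-d\le w\le0$. On this interval $1/(1+w^2)$ and $|w|/(1+w^2)$ lie
above their chords, hence so does $D$. The remaining part of $Q_1$ is concave
in $w$. It therefore suffices to treat $w=-d$, where the claim reads
$$P:=eG^2+G(d-\hat w)+2\le D(-d)+2s^2,\qquad e:=\tfrac12(1+d^2).$$
(The letter $e$ has this meaning only in the present proof.) We show that
$2.75$ separates the two sides. If $\beta>0$, then $G\le\frac65$ and
$\hat w\ge\frac54$, so $P\le2.525$. If $\beta=0$, then using
$\sin2\hat\theta\le1-\frac12\cos^22\hat\theta$ we get
$$P=1+e\sin^22\hat\theta+d\sin2\hat\theta-\cos2\hat\theta
\le1+e+d+\frac1{4e+2d}<2.75$$
for both values of $d$.

If $d=\frac23$, then $D(-d)+2s^2\ge2+\frac{10}{13}k^2>2.75$. If $d=\frac34$,
then
$$D(-d)+2s^2=2.28+0.28\cos2\alpha+0.96\sin2\alpha .$$
This first increases and then decreases in $\alpha$, and it exceeds $2.76$ at
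the two endpoints $s=\frac19$ and $k=\frac25$.
\end{proof}

\begin{lem}\label{Q0}
Let $0<q\le1$ and $0\le y\le2\sqrt q\sin\hat\theta$. Set
$$m=\tfrac14y^2(1+w^2),\qquad V=ky(1+w^2)-w-\hat w,$$
and $Q_0=D(w)+2s^2(1-m)-\beta V$. If $w\le\rho$, then $Q_0\ge0$. If $w>\rho$
and $\epsilon=\sin(\alpha-\theta)$, then
$$Q_0\ge4k^2\epsilon^2-4ks\epsilon+2s^2(1-q).$$
\end{lem}

\begin{proof}
For $w\ge0$ we have $m\le q$. If $w>\rho$, then $\beta=0$ and
$\sin\theta\le s-k\epsilon$, and the claim follows from
$D=-4k\epsilon\sin\theta$.

Let $0\le w\le\rho$. We may assume $\beta>0$, so that
$\alpha\le\hat\theta\le\theta\le\frac\pi2$. We have
$V\le2k(1+w^2)\sin\hat\theta-w-\hat w$. This bound is convex in $w$, and it is
at most $2k\sin\hat\theta$ both at $w=0$ and at $w=\hat w$, where it equals
$2(k-\cos\hat\theta)/\sin\hat\theta$. So $V\le2k$. Since
$\beta\le2\sin\hat\theta\sin(\hat\theta-\alpha)$, we get $\beta V\le D$.

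Finally let $w<0$. Then $m\le1+w^2$ and $D\ge2.56\,k(k+s|w|)$. If $\beta=0$,
put $v=s|w|$, which is less than $0.7$. Then $Q_0\ge0.4+v-2v^2>0$. If
$\beta>0$, then $\hat w\ge\frac54$, and so
$$\beta\le\frac{32k}{41},\qquad
V\le\frac8{\sqrt{41}}\cdot\frac{25}{16}-\frac12<\frac32 .$$
Thus $Q_0\ge2.56k^2-\frac98s^2-1.2k$, which is positive for
$k^2\ge\frac{25}{41}$.
\end{proof}

We interpolate between these two inequalities by means of the $C^1$ function
$$h(q)=\begin{cases}\log q,&q\ge1,\\ 2\log q+\frac1q-1,&\frac12\le q\le1,\\
h(\frac12),&0<q\le\frac12.\end{cases}$$
The minimum of $h(q)-s^2\log q$ is attained at $q=1/(1+k^2)$ and equals $-E$,
where
$$E=(1+k^2)\log(1+k^2)-k^2\le\tfrac12k^4 .$$
Let $w_0=\min(\rho,\frac54)$ and $B(v)=\int_v^\infty\beta$, and set
$$M(q)=h(q)-s^2\log\frac{q}{s^2(1+w_0^2)}-B(w_0)+E .$$

\begin{lem}\label{run}
Suppose that $w\ge-d$ on $[a,b]$, with $w(a)\le0$ and $w(b)\ge\rho$. Then
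$$\int_a^bD\,du\ge-M(q_0)\qquad\text{for every}\qquad
q_0\ge\frac{\mathrm e\,k^2(1+w_0^2)}{(w_0-w(a))^2}.$$
\end{lem}

\begin{proof}
By translating and scaling, assume $a=0$ and $Y(0)=1$. Let
$T_0=\mathrm e\,(1+w_0^2)/(4q_0)$, so that $2k\sqrt{T_0}\le w_0-w(0)$. Define
$$T=\max(t,T_0),\qquad S=T\,\mathrm e^{t/T-1},\qquad
U(t)=\xi(0)+w_0-w(0)+\int_0^t\frac{2k\,dt}{\sqrt T}.$$
Then $U-\xi(0)\ge2k(\sqrt T+t/\sqrt T)\ge\sigma\sqrt t$, so $U\ge\xi$. Also
$S\le T$ and $d\log S=dt/T$. Since $\hat X(0)=w_0$ and
$d\hat X\ge-\hat X\,du$, we have $\hat X>0$ throughout. Put
$$\hat w=\cot\hat\theta=\frac{\hat X}Y,\qquad y=\frac Y{\sqrt T},\qquad
q=\frac{\hat X^2+Y^2}{4S},\qquad \eta=\frac{Y^2}{4s^2S}.$$
Then $q=s^2\eta(1+\hat w^2)$ and $y\le2\sqrt q\sin\hat\theta$. With $m$ and
$V$ given by the formulas of Lemma \ref{Q0}, \eqref{real} yields
$$\frac{d\hat w}{du}=V,\qquad\frac{d\log\eta}{du}=2(1-m),\qquad
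\frac{d\log q}{du}=2(1-m)+V\sin2\hat\theta .$$

Consider the absolutely continuous function
$$\Phi=h(q)-s^2\log\eta-B(\hat w),$$
and let $\chi=qh'(q)\in[0,1]$. Almost everywhere,
$$\dot\Phi=\chi\bigl(GV+2k^2(1-m)\bigr)+(1-\chi)\bigl(\beta V-2s^2(1-m)\bigr).$$
The first bracket is at most $D-Q_1$, because
$Gky-\frac12k^2y^2\le\frac12G^2$. The second equals $D-Q_0$. Therefore
$$\dot\Phi\le D-\chi Q_1-(1-\chi)Q_0 .$$

We claim that $\chi Q_1+(1-\chi)Q_0\ge0$. If $q\ge1$ or $w\le\rho$, this is
immediate from Lemmas \ref{Q1} and \ref{Q0}. Let $w>\rho$ and
$\epsilon=\sin(\alpha-\theta)$. If $q\le\frac12$, then $\chi=0$ and
$Q_0\ge(2k\epsilon-s)^2$. If $q=1-v$ with $0\le v\le\frac12$, then
$\chi=(1-2v)/q$, and
\begin{align*}
q\bigl(\chi Q_1+(1-\chi)Q_0\bigr)
&\ge2k^2(1-2v)\epsilon^2+v(4k^2\epsilon^2-4ks\epsilon+2s^2v)\\
&=2(k\epsilon-sv)^2 .
\end{align*}
This proves the claim, and so $\int_0^bD\,du\ge\Phi(b)-\Phi(0)$.

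At time $0$ we have $q=q_0$ and $\hat w=w_0$, so $\Phi(0)=M(q_0)-E$. At time
$b$ we have $\hat w\ge\rho$, so $B(\hat w)=0$ and $\eta\le q$. Hence
$\Phi(b)\ge-E$.
\end{proof}

\subsection*{The cost of a deep crossing}

Write $\tau=1/\rho$, and let
$$L=\int_0^{\min(d,\rho)}
\frac{4v(1-\tau v)}{(1+v^2)^2(1+v^2+\tau^2v^2)}\,dv>0 .$$

\begin{lem}\label{drop}
If $w(a)=\rho$, $w(b)=-d$ and $w\le\rho$ on $[a,b]$, then
$\int_a^bD\,du\ge L$.
\end{lem}

\begin{proof}
Let $0<v\le\min(d,\rho)$. There is a subinterval $[t_1,t_2]$ on which
$|w|\le v$, with $w(t_1)=v$ and $w(t_2)=-v$. Writing $Y_j=Y(t_j)$, we have by
\eqref{real}
$$4k\sqrt{t_2-t_1}\ge\xi(t_1)-\xi(t_2)
=v(Y_1+Y_2)-\int_{t_1}^{t_2}w\,dY\ge2vY_1 .$$
Since $Y^2\le Y_1^2+4(t-t_1)$ for $t\ge t_1$, it follows that
\begin{equation}\label{time}
\int_{\{|w|\le v\}}\frac{dt}{Y^2}\ge\nu(v):=\frac14\log\Bigl(1+\frac{v^2}{k^2}\Bigr).
\end{equation}
Let $j(v)=8k(k-sv)/(1+v^2)^2$ for $0\le v\le\min(d,\rho)$, and $j(v)=0$ for
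larger $v$. Then $D\,du\ge j(|w|)\,dt/Y^2$ on $[a,b]$. As $j$ is nonnegative
and nonincreasing, integrating \eqref{time} over its level sets gives
$\int_a^bD\,du\ge\int j\,d\nu=L$.
\end{proof}

It remains to compare two explicit constants.

\begin{lem}\label{compare}
There is $q_0\ge q_*:=\mathrm e\,k^2(1+w_0^2)/(w_0+d)^2$ with $M(q_0)\le L$.
\end{lem}

\begin{proof}
For $v\le\frac34$ we have $v^2\le0.36(1+v^2)$. Moreover,
$$\int_0^d\frac{4v\,dv}{(1+v^2)^3}=1-\frac1{(1+d^2)^2},\qquad
\int_0^{3/4}\frac{4v^2\,dv}{(1+v^2)^3}=\frac12\arctan\frac34-0.0672<0.255 .$$
Hence for $d=\frac34$,
$$L\ge L_0:=\frac{0.59-0.255\,\tau}{1+0.36\,\tau^2},$$
and for $d=\frac23$ the same holds with $0.52$ in place of $0.59$. While it is
positive, $L_0$ decreases in $\tau$.

\emph{Case 1: $\tau\ge0.8$.} Here $w_0=\rho$ and $d=\frac34$, so
$q_*=\mathrm e/(1+\frac34\tau)^2$ and $M(q)=h(q)-s^2\log q+E$. If
$\tau\ge1.3$, then $q_*<0.7<1/(1+k^2)$, and $q_0=1/(1+k^2)$ gives $M(q_0)=0$.
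Otherwise take $q_0=\mathrm e/2.56$, for which
$M(q_0)\le0.06k^2+\frac12k^4$. For $0.8\le\tau\le1$ this is at most $0.223$,
while $L_0\ge0.246$. For $1\le\tau\le1.3$ it is at most $0.155$, while
$L_0\ge0.160$.

\emph{Case 2: $\tau<0.8$ and $s\ge\frac19$.} Now $w_0=\frac54$, $d=\frac34$
and $x:=k^2>\frac{25}{41}$. Take $q_0=q_*=41\mathrm ex/64>1$. Then
$M(q_0)=N(x)-I(x)$, where $I(x)=B(\frac54)$ and
$$N(x)=x\log\frac x4+(1-x)\log(1-x)+(1+x)\log(1+x)+\log\frac{41}{16}.$$
The functions $N$, $I$ and $L_0$ all increase with $x$ on $[\frac{25}{41},1]$.
Indeed $\beta$ increases pointwise with $x$, and
$N'(x)=1+\log\frac{x(1+x)}{4(1-x)}>0$.

The integral $I$ is elementary. The two expressions defining $\beta$ have the
primitives
$$2k\arctan v-s\log(1+v^2)\qquad\text{and}\qquad\tfrac65v-\log(1+v^2),$$
and the first expression is the smaller one beyond the positive root of
$(1-s)v+k=\frac35(1+v^2)$. Evaluating, we obtain the following bounds.
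$$\begin{array}{c|ccccccccc}
x&\frac{25}{41}&.73&.79&.84&.88&.91&.94&.97&1\\[2pt]\hline
N\le&&.295&.375&.460&.542&.614&.697&.798&.942\\
I\ge&0&.027&.068&.118&.174&.232&.315&.453&\\
L_0\ge&.313&.383&.418&.447&.472&.492&.513&.539&
\end{array}$$
The sum of the last two entries of each column exceeds the bound for $N$ in
the next column. By monotonicity, $N\le I+L_0$ on the whole interval.

\emph{Case 3: $s<\frac19$.} Again take $q_0=q_*>1$. Since now $d=\frac23$,
$$M(q_0)=N(x)+2x\log\tfrac{24}{23}-I(x)\le1.028-I(x).$$
Here $I(x)\ge I(\frac{80}{81})>0.61$, and $L>0.48$ because $\tau<0.112$.
\end{proof}

\subsection*{Proof of Theorem \ref{flow}}

\begin{proof}
Lemma \ref{oneside} takes care of the time before the first zero of $X$, so we
may assume $X(a)=0$. By Lemma \ref{small} we may also assume
$\sigma\ge\frac85$.

Consider the components of $\{t\in[a,b]:w(t)>-d\}$ which contain a time with
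$w\ge\rho$. By uniform continuity there are finitely many of them, say $n$. If
$n=0$, then $D\ge0$ and we are done. Otherwise number them from left to right.
Let $a_j$ and $c_j$ be the endpoints of the $j$th component, and let $b_j$ be
the last time in it at which $w\ge\rho$. Then $D\ge0$ outside the intervals
$[a_j,b_j]$.

Since $w(a_1)$ is $0$ or $-d$, Lemma \ref{run} gives
$\int_{a_1}^{b_1}D\,du\ge-C$. For $1\le j<n$ we have $w(b_j)=\rho$ and
$w(c_j)=w(a_{j+1})=-d$. So Lemmas \ref{run}, \ref{drop} and \ref{compare} give
$$\int_{b_j}^{c_j}D\,du+\int_{a_{j+1}}^{b_{j+1}}D\,du\ge L-M(q_0)\ge0 .$$
Adding these inequalities, we conclude that $\int_a^bD\,du\ge-C$.
\end{proof}

\end{document}
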